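\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\M}{\overline{\mathscr{M}}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\etab}{\overline{\eta}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{quest}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Partial quotients and dualities of $G$-CohFTs]{Partial Quotients and Dualities of $G$-equivariant Cohomological Field Theories}
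\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarvis, Kaufmann and Kimura showed that the quotient of a $G$-equivariant cohomological field theory ($G$-CohFT) by the finite group $G$ is a CohFT. We prove that its quotient by any normal subgroup $N$ is a $G/N$-CohFT, and that equivariant CohFTs push forward along every homomorphism. We then determine exactly when a quotient can be undone. We also prove that there is a rank-preserving equivalence between $G$-CohFTs and $G'$-CohFTs if and only if $G$ and $G'$ have equivalent Drinfeld centers. The results hold in all genera and all cohomological degrees, with no semisimplicity assumption.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the passage from a $G$-equivariant cohomological field theory to its quotient. These theories were defined by Jarvis, Kaufmann and Kimura \cite{JKK}. A $G$-CohFT $\Lambda$ consists of a $G$-graded $G$-module $H$ and of cohomology classes on the moduli spaces $\M^G_{g,n}$ of pointed admissible $G$-covers, compatible with gluing. The quotient theorem of \cite[\S5.2]{JKK} makes $H^G$ into an ordinary CohFT. Petersen \cite{Pe} later described $G$-CohFTs as algebras over a modular operad and showed that the Gromov--Witten theory of a global quotient is an example. Lee \cite{Le} studied their genus-zero part.

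The quotient theorem removes the whole group at once, and no symmetry is left on the result. This suggests a first question.

\begin{quest}
If $N$ is a normal subgroup of $G$, does a $G$-CohFT $\Lambda$ have a quotient $\Lambda/N$ which is a $G/N$-CohFT? Can quotients be taken in stages?
\end{quest}

A second question comes from physics. An orbifold by an abelian group has a ``quantum symmetry'' by the dual group, and a second orbifold returns the original theory \cite{Va}. More generally, invertible orbifolding operations are expected to be governed by the Drinfeld center $\ZZ(G)$, the braided category of $G$-graded $G$-modules \cite{BT,Ta,GK}.

\begin{quest}
When can the quotient of a $G$-CohFT be undone? When do two groups have the same equivariant CohFTs?
\end{quest}

We answer both questions. For the first, we construct a $Q$-CohFT $f_*\Lambda$ for every homomorphism $f:G\to Q$ (Theorem~\ref{thm:push}). The construction is functorial in $f$ and satisfies base change and a projection formula. The quotient theorem of \cite{JKK} is the case $Q=1$.

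For the second, call $\dim H$ the \emph{rank} of $\Lambda$, and regard $G$-CohFTs as a groupoid under isomorphisms. We prove the following.
\begin{enumerate}
\item A rank-preserving equivalence between $G$-CohFTs and $G'$-CohFTs exists if and only if $\ZZ(G)\simeq\ZZ(G')$ as braided categories (Theorem~\ref{thm:morita}). The equivalence is not assumed to respect any other structure.
\item The quotient $\Lambda\mapsto\Lambda/N$ is such an equivalence followed by a restriction if and only if $N$ is abelian and $G=NV$ for a subgroup $V$ carrying a class in $H^2(V,\C^*)$ which is nondegenerate on $N\cap V$ (Theorem~\ref{thm:reverse}). For the quotient by all of $G$, this holds exactly when $G$ is abelian.
\item If one asks only for a transform with a left inverse, in the sense of Section~\ref{sec:equiv}, then the exact condition is that $N$ be abelian (Theorem~\ref{thm:left}).
\end{enumerate}

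Several ingredients are known. Sums over groupoids of bundles are used by Freed and Quinn \cite{FQ}. For topological field theories, that is, in cohomological degree zero, direct images appear in the work of Turaev \cite{Tu} and, for arbitrary homomorphisms, of Schweigert and Woike \cite{SW}. We extend these operations to the full cohomology of the compactified moduli spaces by realizing them as maps of sheaves on $\M_{g,n}$. The structure theory of Drinfeld centers that we need is taken from \cite{Da,DMNO,DS} and is stated in Theorem~\ref{thm:known}. The condition in (2) also occurs in the theory of fusion categories, where it combines criteria of Naidu \cite{Na} and Ostrik \cite{Os}. To recover $\ZZ(G)$ in (1), we study the automorphisms of the theories of smallest rank. They determine $\ZZ(G)$ up to a twist by a $3$-cocycle, which we remove by a counting argument.

The paper is arranged as follows. Section~\ref{sec:modules} treats direct images of modules and of functions on bundles over surfaces. Section~\ref{sec:moduli} extends such operations to the moduli spaces, and Section~\ref{sec:quot} constructs the quotients. Section~\ref{sec:small} describes the Frobenius algebras of the theories of smallest rank. Sections~\ref{sec:equiv} and~\ref{sec:reverse} answer the second question.

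\begin{rem}
We use the definitions of \cite{JKK}. In particular, state spaces are finite-dimensional complex vector spaces with no odd part, and cohomology has complex coefficients. Groups are finite, apart from $\C^*$ and central extensions by it.
\end{rem}

\noindent\emph{Notation.} For a function $h$ on a finite groupoid $Z$, we write $\int_Z h=\sum_{[z]}h(z)/|\Aut z|$. For an abelian group $N$, we write $N^\vee=\Hom(N,\C^*)$.

\section{The category of $G$-graded $G$-modules}\label{sec:modules}

\subsection{Modules and bundles over circles}

An object of $\ZZ(G)$ is a vector space $H=\bigoplus_{m\in G}H_m$ with a right action $\rho(\gamma):H_m\to H_{\gamma^{-1}m\gamma}$. The tensor product is $(V\otimes W)_m=\bigoplus_{ab=m}V_a\otimes W_b$, and the braiding is $v_a\otimes w\mapsto\rho(a^{-1})w\otimes v_a$. We also use the product $(V\odot W)_m=V_m\otimes W_m$.

Call $H$ \emph{self-invariant} if $\rho(m)$ is the identity on $H_m$ for every $m$. A \emph{metric} is a symmetric, nondegenerate, $G$-invariant form $\eta$ which pairs $H_m$ with $H_{m^{-1}}$. In this section $H$ is self-invariant and comes with a metric $\eta$ and a nonzero vector $\vac\in H_1^G$.

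Let $E$ be a principal $G$-bundle over an oriented circle. Each connected component $x$ of $E$ has a monodromy $m(x)$, which generates its stabilizer. Let $H_E$ be the space of functions $x\mapsto v(x)\in H_{m(x)}$ with $v(x\gamma)=\rho(\gamma)v(x)$. By self-invariance, evaluation at any $x$ is an isomorphism $H_E\cong H_{m(x)}$. The metric pairs $H_E$ with $H_{\overline E}$, where $\overline E$ is the same bundle over the oppositely oriented circle. We write $\eta_E^{-1}\in H_E\otimes H_{\overline E}$ for the inverse tensor.

\subsection{Direct images}

Let $f:G\to Q$ be a homomorphism with kernel $N$. For $W\in\ZZ(Q)$, define $f^*W\in\ZZ(G)$ by $(f^*W)_m=W_{f(m)}$. The right adjoint of $f^*$ is
\[
f_*H=\Ind_{f(G)}^Q(H^N),\qquad\text{where}\quad (H^N)_q=\Big(\bigoplus_{f(m)=q}H_m\Big)^N .
\]
Both functors preserve self-invariance. This is clear for $f^*$ and for induction. If $v=\sum v_m\in(H^N)_q$, then $\rho(q)v=\rho(m)v$ for every $m$ over $q$, and the $m$-component of this vector is $v_m$.

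For a $Q$-bundle $P$ over a circle or a compact surface, let $\Lift(P)$ be the finite groupoid of $G$-bundles $E$ with an $f$-equivariant bundle map $E\to P$. Objects of $\ZZ(G)$ are the same as vector bundles on the groupoid of $G$-bundles over a parametrized circle, and $f^*$ is pullback along extension of the structure group. Its right adjoint takes sections along the fibers. Thus, over a circle, the counit $f^*f_*H\to H$ identifies
\[
(f_*H)_P=\Gamma(\Lift(P),H).
\]
In other words, a vector $v\in(f_*H)_P$ is a family of vectors $v(E)\in H_E$ compatible with isomorphisms of lifts. Put
\[
\etab(v,w)=\int_{E\in\Lift(P)}\eta(v(E),w(\overline E)).
\]
For trivial $P$, let $\overline\vac$ be the section equal to $\vac$ on lifts with trivial monodromy and to $0$ on the others. It is nonzero and $Q$-invariant. When $f$ is surjective, $\overline\vac=\vac$ and $\etab$ is the restriction of $\eta/|N|$ to $H^N$.

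\begin{lm}\label{lm:inverse}
The form $\etab$ is a metric on $f_*H$. Its inverse tensor has the value
\[
\etab^{-1}(E_+,\overline E_-)=\sum_{\alpha:E_+\to E_-}(1\otimes\alpha)\,\eta^{-1}_{E_+},
\]
where $\alpha$ runs over the isomorphisms in $\Lift(P)$.
\end{lm}

\begin{proof}
Symmetry and invariance are clear. Pair the second factor of the right side with a section $v$, using $\etab$. Since $\alpha^{-1}v(E_-)=v(E_+)$, the result is
$v(E_+)\int_{E_-}|\Hom(E_+,E_-)|=v(E_+)$.
This proves both nondegeneracy and the formula.
\end{proof}

\subsection{Bundles over surfaces}

Let $\Sigma$ be a compact oriented surface. Define $F(\Sigma,H)$ to be the space of functions $\phi$ which assign to each $G$-bundle $E$ over $\Sigma$ a linear form $\phi(E;\cdot)$ on $\bigotimes_iH_{\partial_iE}$, compatibly with isomorphisms. Here $\partial_iE$ is the restriction of $E$ to the $i$-th boundary circle. Disjoint unions of surfaces go to tensor products.

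Suppose that $\Sigma$ is obtained from $\Sigma'$ by gluing two boundary circles, or by filling one with a disc. Define $b:F(\Sigma',H)\to F(\Sigma,H)$ in the two cases by
\[
(b\phi)(E;v)=\phi(E|_{\Sigma'};v,\eta^{-1}),\qquad (b\phi)(E;v)=\phi(E|_{\Sigma'};v,\vac).
\]
Define $f^*:F(\Sigma,W)\to F(\Sigma,f^*W)$ and $f_*:F(\Sigma,H)\to F(\Sigma,f_*H)$ by
\begin{align}
(f^*\phi)(E;v)&=\phi(E\times_GQ;v),\notag\\
(f_*\phi)(P;v_1,\dots,v_n)&=\int_{E\in\Lift(P)}\phi\big(E;v_1(\partial_1E),\dots,v_n(\partial_nE)\big).\label{eq:push}
\end{align}

\begin{lm}\label{lm:surfaces}
The maps $f^*$ and $f_*$ are natural for oriented diffeomorphisms, are compatible with disjoint unions, and commute with $b$.
\end{lm}

\begin{proof}
Only the identity $bf_*=f_*b$ needs an argument. Let $P$ be a $Q$-bundle over $\Sigma$, and let $P'$ be its pullback to $\Sigma'$.

In the gluing case, a lift of $P$ is a lift $E'$ of $P'$ together with an isomorphism of lifts $\alpha:E'_+\to E'_-$ between its restrictions to the two circles. By Lemma~\ref{lm:inverse},
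\[
(bf_*\phi)(P;v)=\int_{E'\in\Lift(P')}\sum_\alpha\phi\big(E';v,(1\otimes\alpha)\eta^{-1}\big)
=\int_{E\in\Lift(P)}(b\phi)(E;v).
\]
In the filling case, $\Lift(P)$ is the full subgroupoid of $\Lift(P')$ where the monodromy around the filled circle is trivial. The section $\overline\vac$ equals $\vac$ there and vanishes elsewhere.
\end{proof}

\section{Sheaves on the moduli spaces}\label{sec:moduli}

\subsection{$G$-CohFTs}

The stack of pointed admissible $G$-covers decomposes as $\M^G_{g,n}=\coprod_{\bm\in G^n}\M^G_{g,n}(\bm)$, according to the monodromies at the marked points. It is a smooth Deligne--Mumford stack, and $\st:\M^G_{g,n}\to\M_{g,n}$ is proper, flat and quasi-finite \cite[Theorem 2.4]{JKK}. The morphism $\st$ is \'etale over smooth curves. Write $H_\bm=H_{m_1}\otimes\dots\otimes H_{m_n}$.

\begin{df}[{\cite[Definition 4.1]{JKK}}]\label{df:cohft}
A \emph{$G$-CohFT} consists of $H\in\ZZ(G)$, a metric $\eta$, a nonzero vector $\vac\in H_1^G$, and classes
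$\Lambda_{g,n}\in\bigoplus_\bm H^\bullet(\M^G_{g,n}(\bm))\otimes H_\bm^*$
for $2g-2+n>0$, with the following properties.
\begin{enumerate}
\item[(i)] Each $\Lambda_{g,n}$ is invariant under $G^n\rtimes S_n$.
\item[(ii)] Pullback along the morphism forgetting a point of trivial monodromy is insertion of $\vac$.
\item[(iii)] Pullback along a morphism gluing two points of inverse monodromies is insertion of $\eta^{-1}$ at these points.
\item[(iv)] For $v\in H_m$ and $w\in H_{m^{-1}}$, the value of $\Lambda_{0,3}(v,w,\vac)$ at $\xi(m,m^{-1},1)$ is $\eta(v,w)$.
\end{enumerate}
An isomorphism is an isomorphism in $\ZZ(G)$ preserving these data.
\end{df}

Here $\xi(m_1,m_2,m_3)$, for $m_1m_2m_3=1$, is the pointed cover of the sphere with these monodromies along standard loops, its marked points being obtained by transport from one base point. Define a product by letting $\eta(v_1v_2,v_3)$ be the value of $\Lambda_{0,3}(v_1,v_2,v_3)$ at $\xi(m_1,m_2,m_3)$. By \cite[\S4.3]{JKK}, this makes $H$ a $G$-Frobenius algebra, which we call \emph{the algebra of $\Lambda$}. In particular, $H$ is self-invariant and is a commutative algebra in $\ZZ(G)$. Its trace axiom includes the identity
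\begin{equation}\label{eq:trace}
\Tr_{H_1}(L_v\,\rho(m^{-1}))=\Tr_{H_m}(L_v)\qquad(v\in H_1,\ m\in G),
\end{equation}
where $L_v$ is multiplication by $v$.

The cup product gives a $G$-CohFT $\Lambda\odot\Lambda'$ on $H\odot H'$. Its unit is the group ring theory $\C[G]$, all of whose classes are $1$ \cite[\S4.2]{JKK}. For $t\in\C^*$, the \emph{rescaling} of $\Lambda$ by $t$ has metric $t\eta$ and classes $t^{1-g}\Lambda_{g,n}$. Rescaling does not change the product.

\subsection{Extension across the boundary}

We use the analytic topology. Define a sheaf on $\M_{g,n}$ by
\[
\cF_{g,n}(H)=\Big(\bigoplus_\bm\st_*\C_{\M^G_{g,n}(\bm)}\otimes H_\bm^*\Big)^{G^n}.
\]
Since $\st$ is proper and quasi-finite, the constant sheaf $\C$ has no higher direct images. Hence $H^\bullet(\M_{g,n},\cF_{g,n}(H))$ is the space of $G^n$-invariant classes in which $\Lambda_{g,n}$ lies. Let $j$ denote the inclusion of the locus of smooth curves.

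\begin{lm}\label{lm:sheaf}
Let $H$ be self-invariant. Then $j^*\cF_{g,n}(H)$ is a local system. Its stalk at $C$ is $F(\Sigma,H)$, where $\Sigma$ is the complement of small discs around the marked points. Moreover, $\cF_{g,n}(H)=j_*j^*\cF_{g,n}(H)$.
\end{lm}

\begin{proof}
A pointed admissible cover of a smooth curve is a $G$-bundle over $\Sigma$ with a chosen component over each boundary circle. Taking $G^n$-invariants gives the stated stalk. By flatness, the preimage of the boundary is a divisor in the smooth stack $\M^G_{g,n}$. A locally constant function extends uniquely across such a divisor, which proves the last assertion.
\end{proof}

\begin{prop}\label{prop:extend}
Let $(H,\eta,\vac)$ and $(H',\eta',\vac')$ be as in Section~\ref{sec:modules}, for groups $G$ and $G'$. Let $T:F(\Sigma,H)\to F(\Sigma,H')$ be linear maps with the three properties in Lemma~\ref{lm:surfaces}. Then $T$ extends uniquely to maps $\cF_{g,n}(H)\to\cF_{g,n}(H')$. If the classes $\Lambda_{g,n}$ satisfy \textup{(i)--(iii)}, so do the classes $T\Lambda_{g,n}$.
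\end{prop}

\begin{proof}
By naturality, $T$ is an $S_n$-equivariant map of local systems over the smooth curves. It extends uniquely by Lemma~\ref{lm:sheaf}, and (i) follows.

We treat (ii) and (iii) together. Let $\pi:\M'\to\M_{g,n}$ be the forgetful morphism or a gluing morphism. Write $\cF=\cF_{g,n}(H)$. Let $\cF'$ and $\Lambda'$ be the corresponding sheaf and class on $\M'$; these are external products when $\M'$ is a product.

Let $Y(\bm)$ be the stack of pointed covers over $\M'$ where the old points have monodromy $\bm$, and where the new point has trivial monodromy, or the two new points have inverse monodromies. The morphism $\pi$ lifts to $Y(\bm)\to\M^G_{g,n}(\bm)$. The lift is invariant under simultaneous translation of the new points by $G$. Set
\[
\cG=\Big(\bigoplus_\bm\st_*\C_{Y(\bm)}\otimes H_\bm^*\Big)^{G^n\times G}.
\]
As in Lemma~\ref{lm:sheaf}, we have $\cG=j_*j^*\cG$ on $\M'$. Pullback along the lift of $\pi$, and insertion of $\vac$ or $\eta^{-1}$, give maps
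\[
\pi^{-1}\cF\xrightarrow{\ a\ }\cG\xleftarrow{\ \beta\ }\cF'.
\]
The axiom in question says that $a(\pi^*\Lambda_{g,n})=\beta(\Lambda')$ in $H^\bullet(\M',\cG)$.

Let $C'$ be a smooth curve in $\M'$, with surface $\Sigma'$, and let $C=\pi(C')$. The $G$-orbits of points of $Y(\bm)$ over $C'$ are exactly the pointed admissible covers of $C$ with monodromy $\bm$. So $a$ is an isomorphism at $C'$.

We claim that $a^{-1}\beta$ is given at $C'$ by $b$. In the forgetful case $\cF_C=F(\Sigma,H)$ and this is immediate. In the gluing case, Lemma~\ref{lm:sheaf} embeds $\cF_C$ in the stalk $F(\Sigma,H)$ at a nearby smooth curve. A germ of $\cF$ is a locally constant function on $\M^G_{g,n}$, so its value on a bundle $E$ over $\Sigma$ equals its value on the limit of $E$. This limit is obtained by collapsing each circle of $E$ over the vanishing cycle, and its normalization is the cover determined by $E|_{\Sigma'}$. The claim follows.

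Now define $T$ on $\cG$ over the smooth curves of $\M'$ by transport along $a$, and extend it by $j_*$. Over the smooth curves we have $Ta=aT$ by definition, and $T\beta=\beta T$ because $Tb=bT$. A map into a sheaf of the form $j_*\mathscr L$ is determined by its restriction along $j$. Hence both identities hold on all of $\M'$. Passing to cohomology gives $a(\pi^*T\Lambda_{g,n})=\beta(T\Lambda')$, as required.
\end{proof}

\begin{rem}\label{rem:top}
Call a theory \emph{topological} if its classes have degree zero. The same proof shows that degree-zero classes satisfying (i)--(iii) are the same as elements of $F(\Sigma,H)$, for stable $\Sigma$, which are natural, multiplicative under disjoint union, and preserved by $b$. Every stable surface is glued from pairs of pants, and every bundle over a pair of pants underlies some $\xi(m_1,m_2,m_3)$. Therefore an isometric isomorphism between the algebras of two topological theories is an isomorphism of the theories.
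\end{rem}

\section{Partial quotients of $G$-CohFTs}\label{sec:quot}

\begin{thm}\label{thm:push}
Let $f:G\to Q$ be any homomorphism.
\begin{enumerate}
\item If $\Lambda$ is a $G$-CohFT, then $(f_*H,\etab,\{f_*\Lambda_{g,n}\},\overline\vac)$ is a $Q$-CohFT.
\item If $\Omega$ is a $Q$-CohFT, then $f^*\Omega$ is a $G$-CohFT.
\item If $Q=1$, then $f_*\Lambda$ is the quotient CohFT of \cite[\S5.2]{JKK}.
\end{enumerate}
\end{thm}

\begin{proof}
In (1) and (2), axioms (i)--(iii) follow from Lemma~\ref{lm:surfaces} and Proposition~\ref{prop:extend}. Axiom (iv) says that filling in the third circle takes $\Lambda_{0,3}$ to the function $\eta$ on bundles over an annulus. This property is clearly preserved by $f^*$. It is preserved by $f_*$ because $f_*$ commutes with $b$, and because \eqref{eq:push} for an annulus is the definition of $\etab$.

For (3), we have $f_*H=H^G$ and $\etab=\eta/|G|$, as in \cite{JKK}. There the class $\Lambda_{g,n}(v)$, for invariant insertions $v$, is descended to the stack of unpointed admissible covers and pushed forward along its projection $s$ to $\M_{g,n}$. The Gysin map of $s$ is induced by the trace map of sheaves $s_*\C\to\C$. Over smooth curves $s$ is \'etale, so the trace is the sum over covers weighted by $1/|\Aut|$. This agrees with \eqref{eq:push}. The two maps of sheaves then agree everywhere by Lemma~\ref{lm:sheaf}.
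\end{proof}

We write $\Lambda/N$ for the direct image along $G\to G/N$. For an inclusion $i:U\subseteq G$, we write $\Lambda|_U=i^*\Lambda$ and $\Ind_U^G=i_*$. Restriction to the trivial group is passage to the untwisted sector.

\begin{prop}\label{prop:calculus}
There are natural isomorphisms of theories as follows.
\begin{enumerate}
\item \textup{(Stages)} $(f'f)_*\Lambda\cong f'_*f_*\Lambda$. Pullback is also functorial, and it preserves $\odot$.
\item \textup{(Projection formula)} $f_*(\Lambda\odot f^*\Omega)\cong f_*\Lambda\odot\Omega$.
\item \textup{(Base change)} If $h:Q'\to Q$ satisfies $Q=f(G)h(Q')$, then $h^*f_*\Lambda\cong\pr_{2*}\pr_1^*\Lambda$, where $\pr_1,\pr_2$ are the projections of $G\times_QQ'$.
\end{enumerate}
\end{prop}

\begin{proof}
The cup product is induced by pointwise multiplication on the sheaves $\cF_{g,n}$. By Lemma~\ref{lm:sheaf}, it is enough to check each identity over circles and surfaces. For (1), the groupoid of lifts along $f'f$ maps to the groupoid of lifts along $f'$, and the fibers are groupoids of lifts along $f$. Sections and integrals can thus be computed in two steps. The assertions about pullback are immediate. For (2), the factor pulled back from $Q$ is constant on $\Lift(P)$. For (3), the hypothesis says that $B(G\times_QQ')$ is the homotopy fiber product of $BG$ and $BQ'$ over $BQ$. So the lifts of a $Q'$-bundle $P'$ to $G\times_QQ'$ are the same as the lifts of $P'\times_{Q'}Q$ to $G$.
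\end{proof}

\begin{prop}\label{prop:algebras}
The algebra of $\Lambda/N$ is the subalgebra $H^N$. The algebra of an induced theory is the induced algebra, whose summands over distinct cosets multiply to zero. The products on $f^*W$ and on $H\odot H'$ are the componentwise ones.
\end{prop}

\begin{proof}
For $G\to G/N$, the lifts of $\xi(q_1,q_2,q_3)$ form the groupoid of triples $(m_1,m_2,m_3)$ over $(q_1,q_2,q_3)$ with product $1$, modulo conjugation by $N$. So \eqref{eq:push} gives $\eta(v_1v_2,v_3)/|N|=\etab(v_1v_2,v_3)$. For an inclusion, the lifts are the cosets fixed by the monodromy, so the three-point function and the metric are sums over these cosets. In the last two cases, both are pulled back, respectively multiplied.
\end{proof}

\section{$G$-CohFTs of smallest rank}\label{sec:small}

\begin{ex}[Discrete torsion; compare \cite{Tu,Ka}]
Let $\psi\in H^2(U,\C^*)$, with central extension $\widetilde U$ and twisted group algebra $\C^\psi[U]$. The group $U$ acts by conjugation, and we put $\eta(\tilde u,\tilde u^{-1})=1$. For a bundle $E$ over a circle, a nonzero vector of $\C^\psi[U]_E$ is an isomorphism class of lifts of $E$ to $\widetilde U$. Given a bundle over $\Sigma$ and such lifts over $\partial\Sigma$, evaluate the obstruction to extending them on the fundamental class. For a connected surface with standard generators, this number is $\prod_k[\tilde a_k,\tilde b_k]\prod_i\tilde m_i\in\C^*$. It is multiplicative under gluing, and it is unchanged when a trivial lift is filled in. By Remark~\ref{rem:top} it defines a topological $U$-CohFT $\Theta_\psi$ with algebra $\C^\psi[U]$.
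\end{ex}

For $U\subseteq G$, let $L(U,\psi)$ be the algebra of $\Ind_U^G\Theta_\psi$. It has dimension $|G|$. For $U=1$ we obtain the \emph{regular theory} $R_G$. Its algebra consists of the functions on $G$, placed in the untwisted sector, and $\Aut R_G\cong G$ by Remark~\ref{rem:top}.

\begin{prop}\label{prop:rank}
Every $G$-CohFT has rank $|G|\dim H_1^G$. If its rank is $|G|$, then its algebra is isomorphic to some $L(U,\psi)$.
\end{prop}

\begin{proof}
For the first assertion, put $v=\vac$ in \eqref{eq:trace} and sum over $m$.

Suppose that $H_1^G=\C\vac$, and let $J$ be the radical of the commutative algebra $H_1$. The ideal $J^\perp\cong(H_1/J)^*$ is a permutation module, so it contains a nonzero invariant vector. Thus $\vac\in J^\perp$, and $J=0$. It follows that $H_1$ is spanned by primitive idempotents, which $G$ permutes transitively.

The remaining argument is that of the classification of semisimple $G$-Frobenius algebras in \cite{Tu}. Let $e$ be a primitive idempotent of $H_1$, with stabilizer $U$. It is central in $H$. For $v\in H_m$, braided commutativity gives $ev=eve=e\,(\rho(m^{-1})e)\,v$, which vanishes unless $m\in U$. For $m\in U$, equation \eqref{eq:trace} with $v=e$ gives $\dim eH_m=1$. Nondegeneracy of $\eta$ shows that nonzero elements of $eH_m$ are invertible in $eH$. So $eH\cong\C^\psi[U]$ for some $\psi$, and braided commutativity forces $U$ to act by conjugation. Finally, $H$ is the direct sum of the translates of $eH$.
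\end{proof}

Write $k(T,\theta)$ for the dimension of the center of $\C^\theta[T]$. We call $\theta$ \emph{nondegenerate} if $k(T,\theta)=1$. For abelian $T$, this means that its commutator pairing is perfect.

\begin{lm}\label{lm:mackey}
In $\ZZ(G)$ we have
\[
\dim\Hom\big(L(U,\psi),L(V,\varphi)\big)=\sum_{x\in U\backslash G/V}k\big(U\cap xVx^{-1},\ \psi^{-1}\cdot{}^x\varphi\big).
\]
The algebra $L=L(U,\psi)$ has at most $|G|$ automorphisms in $\ZZ(G)$. If it has exactly $|G|$, then $\dim\End L=|G|$.
\end{lm}

\begin{proof}
Write $L'=L(V,\varphi)$. The space of morphisms is the $G$-invariant part of $\bigoplus_{e,e',m}\Hom(eL_m,e'L'_m)$, where $e,e'$ run over the primitive idempotents of $L_1,L'_1$. The orbits of pairs $(e,e')$ are the double cosets. A pair with stabilizer $T$ contributes the conjugation invariants of the indicated twisted group algebra of $T$.

An automorphism $\sigma$ of $L$ is determined by the idempotent $\sigma(e)$ and the graded algebra isomorphism $eL\to\sigma(e)L$. Hence
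$|\Aut L|\le[G:U]\,|\Hom(U,\C^*)|\le|G|$.
Equality forces $U$ to be abelian and normal, and $\psi$ to be $G$-invariant. In that case each of the $[G:U]$ double cosets contributes $|U|$ to $\dim\End L$.
\end{proof}

\section{Equivalences between $G$-CohFTs and $G'$-CohFTs}\label{sec:equiv}

\subsection{Kernels}

\begin{df}
A \emph{kernel} from $G$ to $G'$ is a $(G\times G')$-CohFT $K$. It acts on $G$-CohFTs, and composes with a kernel $K'$ from $G'$ to $G''$, by
\[
K\circ\Lambda=\pr_{2*}(\pr_1^*\Lambda\odot K),\qquad
K'\circ K=\pr_{13*}(\pr_{12}^*K\odot\pr_{23}^*K').
\]
\end{df}

These are theories by Theorem~\ref{thm:push}. Both operations are associative: by Proposition~\ref{prop:calculus}, either bracketing is computed by pulling all factors back to the product of all the groups, multiplying, and pushing forward. For $(p,p'):U\to G\times G'$ and a $U$-CohFT $\Theta$, the projection formula gives
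\begin{equation}\label{eq:span}
\big((p,p')_*\Theta\big)\circ\Lambda\cong p'_*(p^*\Lambda\odot\Theta).
\end{equation}
The same formula holds for composition with a kernel on either side, the extra group being carried along. In particular $I_G=\Delta_*\C[G]$, where $\Delta$ is the diagonal, is a unit for composition. Inverses of kernels are understood up to isomorphism.

For $A\in\ZZ(G\times G')$, define a functor $\Phi_A:\ZZ(G)\to\ZZ(G')$ by
\[
\Phi_A(W)_{m'}=\Big(\bigoplus_mW_m\otimes A_{(m,m')}\Big)^G.
\]
If $A$ is a commutative algebra, then $\Phi_A$ is lax braided monoidal under $(v\otimes a)\otimes(w\otimes a')\mapsto(v\otimes w)\otimes aa'$.

\begin{lm}\label{lm:functors}
Let $K$, $K'$ and $K'\circ K$ have algebras $A$, $A'$ and $A''$.
\begin{enumerate}
\item The state space of $K\circ\Lambda$ is $\Phi_A(H)$.
\item We have $\Phi_{A''}\cong\Phi_{A'}\Phi_A$ as lax monoidal functors. The algebra of $I_G$ gives the identity functor.
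\item The lax monoidal functor $\Phi_A$ determines the algebra $A$ up to isomorphism.
\end{enumerate}
\end{lm}

\begin{proof}
Part (1) is the definition. By Proposition~\ref{prop:algebras}, both functors in (2) send $W$ to the $(G\times G')$-invariants in $\bigoplus W_m\otimes A_{(m,m')}\otimes A'_{(m',m'')}$, with the componentwise product. For $I_G$, the group $G\times1$ permutes the primitive idempotents simply transitively. Taking invariants amounts to keeping one summand, which is $W\odot\C[G]=W$.

For (3), put $W^\dagger_m=(W_m)^*$. Then $W\mapsto W^\dagger$ is a braided equivalence $\ZZ(G)\to\ZZ(G)^{\mathrm{op}}$, and $\Phi_A(W)=\Hom_{\ZZ(G)}(W^\dagger,A)$. By the Yoneda lemma, an isomorphism $\Phi_A\cong\Phi_B$ comes from an isomorphism $A\cong B$ in $\ZZ(G\times G')$. If the former is monoidal, the latter preserves the unit and the product, since the images of the maps $W^\dagger\to A$ span $A$.
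\end{proof}

\subsection{Lagrangian algebras}

For $\omega\in Z^3(G,\C^*)$, let $\ZZ(G,\omega)$ be the Drinfeld center of the category $\mathrm{Vec}_G^\omega$ of graded vector spaces with associator $\omega$. Thus $\ZZ(G,1)=\ZZ(G)$. A \emph{Lagrangian algebra} in it is a separable commutative algebra of dimension $|G|$ which contains the unit object exactly once. We use the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item \textup{\cite[\S2.5 and \S3]{Da}} The Lagrangian algebras in $\ZZ(G)$ are the $L(U,\psi)$. Every braided equivalence $\ZZ(G)\to\ZZ(G')$ is monoidally isomorphic to $\Phi_A$ for a Lagrangian algebra $A\in\ZZ(G\times G')$. Conversely, if $A$ is Lagrangian and both $(\bigoplus_{m'}A_{(1,m')})^G$ and $(\bigoplus_mA_{(m,1)})^{G'}$ are one-dimensional, then $\Phi_A$ is a braided equivalence.

\item \textup{\cite[\S4]{DMNO}, \cite[Proposition 9.2.2]{EGNO}} The modules over a Lagrangian algebra $L\in\ZZ(G)$ form a fusion category $\mathcal C$ of Frobenius--Perron dimension $|G|$. There is a braided equivalence from $\ZZ(G)$ to the center of $\mathcal C$ which takes $L$ to $I(1)$, where $I$ is right adjoint to the forgetful functor. The object of $\mathcal C$ underlying $I(1)$ is $\bigoplus_XX\otimes X^*$, summed over the simple objects.

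\item \textup{\cite[\S2]{DS}} If $L\in\ZZ(G,\omega)$ is Lagrangian, then $L_1$ is the algebra of functions on a transitive $G$-set. Consider pairs $(L,e)$, where $e\in L_1$ is a primitive idempotent with given stabilizer $V$. The functor $(L,e)\mapsto eL$ is an equivalence onto the groupoid of algebras $\C^\varphi[V]$ and their graded isomorphisms, where $\varphi$ runs over the $2$-cochains trivializing $\omega|_V$.
\end{enumerate}
\end{thm}

\begin{lm}\label{lm:mass}
Let $\nu(G,\omega)=\sum_L1/|\Aut L|$, summed over the isomorphism classes of Lagrangian algebras in $\ZZ(G,\omega)$. Then $\nu(G,\omega)\le\nu(G,1)$, with equality only if $\omega$ is a coboundary.
\end{lm}

\begin{proof}
The groupoid in Theorem~\ref{thm:known}(3) is empty unless $\omega|_V$ is a coboundary. Otherwise it has $|H^2(V,\C^*)|$ isomorphism classes, each with automorphism group $\Hom(V,\C^*)$. A given $L$ has $[G:V]$ choices of $e$. Therefore
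\[
\nu(G,\omega)=\sum_{V\subseteq G,\ [\omega|_V]=0}\frac{|H^2(V,\C^*)|}{[G:V]\,|\Hom(V,\C^*)|}.
\]
The terms are positive and do not depend on $\omega$. The term $V=G$ occurs only when $\omega$ is a coboundary.
\end{proof}

\subsection{The equivalence theorem}

\begin{thm}\label{thm:morita}
For finite groups $G$ and $G'$, the following are equivalent.
\begin{enumerate}
\item[(a)] The braided categories $\ZZ(G)$ and $\ZZ(G')$ are equivalent.
\item[(b)] There is an invertible kernel from $G$ to $G'$.
\item[(c)] There is a rank-preserving equivalence between the groupoids of $G$-CohFTs and of $G'$-CohFTs.
\end{enumerate}
Moreover, if $U\subseteq G\times G'$ and $\Phi_{L(U,\psi)}$ is a braided equivalence, then the kernel $\Ind_U^{G\times G'}\Theta_\psi$ is invertible. In particular, every braided equivalence $\Phi$ lifts to an equivalence of theories which acts on state spaces by $\Phi$.
\end{thm}

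\begin{proof}
\emph{(a) implies (b), and the last assertions.} By Theorem~\ref{thm:known}(1), we can write a given braided equivalence $\Phi$ and its inverse as $\Phi_{L(U,\psi)}$ and $\Phi_{L(U',\psi')}$. Let $K$ and $K'$ be the kernels induced from $\Theta_\psi$ and $\Theta_{\psi'}$. The kernel $K'\circ K$ is topological. By Lemma~\ref{lm:functors}, its algebra is isomorphic to that of $I_G$.

A Frobenius metric has the form $\eta(v,w)=\epsilon(vw)$, for an invariant linear form $\epsilon$ on the untwisted sector. Here the primitive idempotents form one orbit, so $\epsilon$ is unique up to a scalar. After rescaling $K'$, Remark~\ref{rem:top} gives $K'\circ K\cong I_G$. In the same way, a rescaling of $K'$ is a right inverse of $K$. By associativity, $K$ is invertible.

\emph{(b) implies (c).} An invertible kernel gives an equivalence of groupoids, and we must check ranks. By Lemma~\ref{lm:functors}, the kernel and its inverse give lax monoidal functors $\Phi$ and $\Psi$ whose composites are monoidally isomorphic to the identity. So the composite
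\[
\Psi\Phi V\otimes\Psi\Phi W\to\Psi(\Phi V\otimes\Phi W)\to\Psi\Phi(V\otimes W)
\]
is an isomorphism. Since $\Psi$ is an equivalence, $\Phi V\otimes\Phi W\to\Phi(V\otimes W)$ is surjective. The corresponding composite for $\Phi\Psi$ shows that it is injective. The map of units is a nonzero map between simple objects. Thus $\Phi$ is a tensor equivalence. It preserves Frobenius--Perron dimensions, which are the ordinary dimensions here.

\emph{(c) implies (a).} Let $D$ be the equivalence. By Proposition~\ref{prop:rank}, the smallest rank of a $G$-CohFT is $|G|$, so $|G|=|G'|$. The theory $D(R_G)$ has rank $|G'|$. Its algebra $L$ is therefore of the form $L(U,\psi)$ in $\ZZ(G')$. The group $G\cong\Aut D(R_G)$ acts faithfully on $L$. Lemma~\ref{lm:mackey} now gives
\[
\Aut L\cong G,\qquad\dim\End L=|G'|.
\]

Let $\mathcal C$ be the category of $L$-modules. By Theorem~\ref{thm:known}(2) and adjunction, $\dim\End L$ is the number of simple objects of $\mathcal C$. This number thus equals the Frobenius--Perron dimension of $\mathcal C$, so every simple object is invertible. Hence $\mathcal C\simeq\mathrm{Vec}_\Gamma^\omega$ for some $\Gamma$ and $\omega$. In its center, $I(1)$ is the algebra of functions on $\Gamma$, whose automorphism group is $\Gamma$. It follows that $\Gamma\cong G$, and
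\[
\ZZ(G')\simeq\ZZ(G,\omega).
\]
The same argument for $D^{-1}$ gives $\ZZ(G)\simeq\ZZ(G',\omega')$ for some $\omega'$. The number $\nu$ depends only on the braided category, so Lemma~\ref{lm:mass} yields
\[
\nu(G',1)=\nu(G,\omega)\le\nu(G,1)=\nu(G',\omega')\le\nu(G',1).
\]
Equality holds throughout. Thus $\omega$ is a coboundary, and $\ZZ(G')\simeq\ZZ(G)$.
\end{proof}

\section{Reversing a quotient}\label{sec:reverse}

In this section $N$ is a normal subgroup of $G$, and $f:G\to Q=G/N$ is the projection.

\subsection{Reversible quotients}

\begin{df}
The quotient by $N$ is \emph{reversible} if there are a group $G'$, a homomorphism $h:Q\to G'$, and a rank-preserving equivalence $D$ from $G$-CohFTs to $G'$-CohFTs, such that $h^*D\Lambda\cong\Lambda/N$ for every $\Lambda$.
\end{df}

\begin{thm}\label{thm:reverse}
The quotient by $N$ is reversible if and only if $N$ is abelian and there are a subgroup $V$ with $G=NV$ and a class $\varphi\in H^2(V,\C^*)$ which is nondegenerate on $N\cap V$. In that case one can take $G'=N^\vee\rtimes Q$, with $h$ the inclusion and $D$ given by a topological kernel.
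\end{thm}

\begin{proof}
Suppose that the quotient is reversible. Then $|G|=|G'|$, and the untwisted sector of $D\Lambda$ is
\[
\Big(\bigoplus_{n\in N}H_n\Big)^N=\Hom(L(N,1),H).
\]
If $D\Lambda$ has rank $|G|$, then $H\cong L(V,\varphi)$ for some $V$ and $\varphi$, by Proposition~\ref{prop:rank}. Since $N$ is normal, Lemma~\ref{lm:mackey} shows that this untwisted sector has dimension
\begin{equation}\label{eq:dim}
[G:NV]\;k(N\cap V,\varphi).
\end{equation}
First choose $\Lambda$ with $D\Lambda\cong R_{G'}$. Then \eqref{eq:dim} equals $|G|$, so $k(N\cap V,\varphi)=|NV|$. This forces $V=N$, with $N$ abelian. Next choose $\Lambda$ with $D\Lambda\cong\C[G']$. For the resulting pair $(V,\varphi)$, the number \eqref{eq:dim} equals $1$. So $G=NV$ and $\varphi$ is nondegenerate on $N\cap V$.

Conversely, suppose that $N$ is abelian and $(V,\varphi)$ is given. Let $\widetilde V$ be the central extension defined by $\varphi$, and let $\widetilde T$ be its restriction to $T=N\cap V$. Put
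\[
X=\{(x,\tilde t)\in N^\vee\times\widetilde T\ :\ \tilde s\,\tilde t\,\tilde s^{-1}=x(s)\,\tilde t\ \text{ for all }s\in T\}.
\]
By nondegeneracy, $X$ is a central extension of $N^\vee$ by $\C^*$. The group $V$ acts on $X$ by conjugation in both factors. Let $n\in N$ act by $(x,\tilde t)\mapsto(x,x(n)\tilde t)$. These actions combine to an action of $N\rtimes V$, and they agree on $T$. They therefore define an action of $G=NV$ on $X$ which is trivial on $\C^*$.

The group $X\rtimes G$ is a central extension of $U=N^\vee\rtimes G$. Let $\psi$ be its class. The projections $p:U\to G$ and $p':U\to G'=N^\vee\rtimes Q$ are surjective, with kernels $N^\vee$ and $N$, and they embed $U$ in $G\times G'$. The two spaces in Theorem~\ref{thm:known}(1), for $A=L(U,\psi)$, are
\[
\C^\psi[N^\vee]^N\quad\text{and}\quad\C^\psi[N]^{N^\vee}.
\]
Lifts of $n\in N$ and $x\in N^\vee$ have commutator $x(n)$, so both spaces are one-dimensional. By Theorem~\ref{thm:morita} and \eqref{eq:span}, the functor
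\begin{equation}\label{eq:dual}
D\Lambda=p'_*(p^*\Lambda\odot\Theta_\psi)
\end{equation}
is a rank-preserving equivalence. Finally, $p'^{-1}(Q)$ is the subgroup $G\subseteq U$. On it $p$ is the identity and $\psi$ is trivial. Base change gives $(D\Lambda)|_Q\cong f_*\Lambda$.
\end{proof}

\begin{crl}
If $G=N\rtimes Q$ with $N$ abelian, then \eqref{eq:dual} is an equivalence from $G$-CohFTs to $(N^\vee\rtimes Q)$-CohFTs. It satisfies $(D\Lambda)|_Q\cong\Lambda/N$, and $(D\Lambda)/N^\vee$ is the rescaling of $\Lambda|_Q$ by $|N|^{-2}$.

The quotient by the whole group $G$ is reversible if and only if $G$ is abelian.
\end{crl}

\begin{proof}
Take $V=Q$ and $\varphi=1$, so that $X=N^\vee\times\C^*$. Only the second quotient remains to be computed. By Proposition~\ref{prop:calculus} it is $f_*(\Lambda\odot p_*\Theta_\psi)$. The untwisted sector of $p_*\Theta_\psi$ is the group algebra of $N^\vee$. The group $G$ permutes its primitive idempotents transitively, and $e=|N|^{-1}\sum_xx$ has stabilizer $Q$. The elements $eq$, for $q\in Q$, are $N^\vee$-invariant and span an untwisted group algebra. So $p_*\Theta_\psi$ has algebra $L(Q,1)$, by the proof of Proposition~\ref{prop:rank}. Since $\etab(e,e)=|N|^{-2}$, Remark~\ref{rem:top} shows that it is the rescaling of $\Ind_Q^G\C[Q]$ by $|N|^{-2}$. The projection formula finishes the computation. The last assertion is Theorem~\ref{thm:reverse} with $N=G$, where one may take $V=1$.
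\end{proof}

\begin{ex}
For $G=S_3$ and $N=\mathbb Z/3$, the dual group is again $S_3$. Thus every $S_3$-CohFT $\Lambda$ has a dual $S_3$-CohFT whose untwisted sector is the CohFT $(\Lambda|_N)/N$.

The two groups can also differ. Let $\ell$ be an odd prime, let $N=\mathbb F_\ell^2$, and let $Q$ be the group of maps $(x,y)\mapsto(ax+by,y)$ with $a\ne0$. Then $N\rtimes Q$ has trivial center, while $N^\vee\rtimes Q$ has center of order $\ell$. Their equivariant CohFTs are nevertheless equivalent.
\end{ex}

\begin{ex}
The quotient by $\mathbb Z/2\subset\mathbb Z/4$ is not reversible, since $V$ must be $\mathbb Z/4$ and $H^2(V,\C^*)=0$. On the other hand, reversibility does not force $N$ to have a complement. Let $G$ be the automorphism group of an extraspecial group of order $2^{2r+1}$, with $r\ge3$, and let $N$ be the subgroup of inner automorphisms. This extension does not split \cite{Gr}. The faithful irreducible representation of the extraspecial group gives a projective representation of $G$ which is irreducible on $N$. So the criterion holds with $V=G$.
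\end{ex}

\subsection{One-sided inverses}

One may ask only that $\Lambda$ be recoverable from an equivariant theory whose untwisted sector is the quotient CohFT $(\Lambda|_N)/N$. Say that a kernel $K$ from $G$ to $G'$ \emph{extends the quotient by $N$} if $K|_{G\times1}\cong\Ind_N^G\C[N]$. By base change and \eqref{eq:span}, the untwisted sector of $K\circ\Lambda$ is then $(\Lambda|_N)/N$.

\begin{thm}\label{thm:left}
The quotient by $N$ is extended by a kernel with a left inverse if and only if $N$ is abelian. In that case one can take $G'=N^\vee\rtimes G$, and $(K\circ\Lambda)|_G\cong f^*(\Lambda/N)$.
\end{thm}

\begin{proof}
Let $N$ be abelian, and put $G_1=N\rtimes G$. The homomorphism $\mu:G_1\to G$ given by $\mu(n,g)=ng$ has the section $s(g)=(1,g)$. Let $K_1$ be the invertible kernel from $G_1$ to $N^\vee\rtimes G$ constructed in Theorem~\ref{thm:reverse} from the complement $s(G)$. By base change it restricts on $G_1\times1$ to $\Ind_N^{G_1}\C[N]$.

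The kernels $M=(\mu,\mathrm{id})_*\C[G_1]$ and $S=(s,\mathrm{id})_*\C[G]$ act by $\mu^*$ and $s^*$. Base change gives $S\circ M\cong I_G$. Hence
\[
K=K_1\circ M\cong(\mu\times\mathrm{id})_*K_1
\]
has the left inverse $S\circ K_1^{-1}$. Its restriction to $G\times1$ is $\mu_*\Ind_N^{G_1}\C[N]\cong\Ind_N^G\C[N]$. Finally, $\mu$ and the projection identify $G_1$ with $G\times_QG$, so
$(K\circ\Lambda)|_G\cong(\mu^*\Lambda)/N\cong f^*f_*\Lambda$.

Conversely, let $K$ extend the quotient by $N$ and have a left inverse. Its untwisted sector is the algebra of functions on $G/N$. By Proposition~\ref{prop:rank}, its algebra is some $A=L(U,\psi)$, and $G\times1$ permutes the primitive idempotents transitively with stabilizer $N$. Put $N'=U\cap(1\times G')$. For an irreducible representation $W$ of $G$, placed in the untwisted sector, we have
\[
\Phi_A(W)\cong\big(W\otimes\C^\psi[N']\big)^N.
\]
This space is nonzero, because $\Phi_A$ has a left inverse by Lemma~\ref{lm:functors}. Since $N$ commutes with $N'$, it acts on $\C^\psi[N']$ by a sum of one-dimensional characters. So $W$ contains a nonzero vector fixed by $[N,N]$. This subgroup is normal in $G$, so it acts trivially on $W$. As $W$ was arbitrary, $[N,N]=1$.
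\end{proof}

\end{document}
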